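\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{C_{\infty}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\MX}{{\mathcal X}}
\newcommand{\MT}{{\mathcal T}}
\newcommand{\ME}{{\mathcal E}}
\newcommand{\ML}{{\mathcal L}}
\newcommand{\MO}{{\mathcal O}}
\newcommand{\MW}{{\mathcal W}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Eis}{\mathbf{Eis}}
\newcommand{\Sat}{M^{\rm Sat}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
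\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\sect}[1]{\vspace{0.5cm}{\bf #1}\par\nopagebreak}

\begin{document}
\parindent=0pt
\parskip=6pt

\title[Generators for rings of Drinfeld modular forms]
{Generators for rings of Drinfeld modular forms with level, and normality of the Eisenstein compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of functions on a curve of genus $g$ over $\F_q$ that are regular away from a point of degree $d$. We study the ring of Drinfeld modular forms of rank $r\geq 2$ and full level $N\neq A$. It is generated in weights $\leq r$, and we determine, for all $A$, $N$ and $r$, the weights $n<r$ in which a generator is required. These are only $n=1$ if $(g,d)=(0,1)$; $n=1$ and the even $n$ if $(g,d)=(0,2)$; and all $n$ otherwise. It follows that the Eisenstein compactification is normal if and only if $r=2$ or $A=\F_q[T]$, which answers a question of Gekeler. For all but finitely many $N$ we also determine which powers of the bundle of modular forms are very ample on the Satake compactification.
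\end{abstract}
\maketitle

\sect{0. Introduction.}

(0.1) For $A=\F_q[T]$, Gekeler \cite{IV} compactified the Drinfeld modular variety of rank $r$ and level $N$ by $\overline M=\Proj\Eis$, where $\Eis$ is the ring generated by the Eisenstein series of weight one. He proved that the ring $\Mod$ of all modular forms is the integral closure of $\Eis$, so that the Satake compactification $\Sat=\Proj\Mod$ is the normalization of $\overline M$. He asked whether $\overline M$ is normal, and by how much the two rings differ (\cite{IV}, 8.1 and 8.3). The construction was carried over to arbitrary coefficient rings in \cite{VII}, where normality is again listed as an open problem.

We decide normality for every coefficient ring, rank and level. The answer is a special case of a description of the weights in which $\Mod$ has generators.

(0.2) Let $\mathfrak X$ be a smooth projective geometrically connected curve of genus $g$ over $\F=\F_q$, $\infty$ a closed point of degree $d$, and $A$ the ring of functions regular away from $\infty$. Fix a projective $A$-module $L$ of rank $r\geq2$ and an ideal $N\neq 0,A$. We write $\Mod=\bigoplus\Mod_k$ for the ring of modular forms for
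$$\Ga=\Ga_L(N)=\ker\bigl(\GL(L)\to\GL(L/NL)\bigr),$$
and $\Mod^{<n}$ for the subalgebra generated by the forms of weight $<n$. Call $n\geq 1$ a {\em generator weight} if $\Mod^{<n}_n\neq\Mod_n$. We put $\Eis=\Mod^{<2}$ and $\overline M=\Proj\Eis$. This is justified, as $\Mod_1$ turns out to be spanned by Eisenstein series; for $A=\F[T]$ we recover the objects of \cite{IV}. Finally, let
$$\MW(A)=\begin{cases}
\{1\}&\text{if }(g,d)=(0,1),\text{ that is, }A=\F[T],\\
\{1,2,4,6,8,\ldots\}&\text{if }(g,d)=(0,2),\\
\{1,2,3,4,5,\ldots\}&\text{otherwise.}
\end{cases}$$
The three cases correspond to $2g-2+d$ being negative, zero, or positive.

{\bf 0.3 Theorem.} {\it
\begin{itemize}
\item[(i)] Each generator weight belongs to $\MW(A)$ and is at most $r$. In particular, $\Eis=\Mod$ if $A=\F[T]$.
\item[(ii)] Each $n\in\MW(A)$ with $n<r$ is a generator weight. In fact, $\Mod^{<n}_k\neq\Mod_k$ for all $k\geq n$.
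\item[(iii)] $\overline M$ is normal if and only if $r=2$ or $A=\F[T]$.
\item[(iv)] Let $k_0$ be the largest element of $\MW(A)$ less than $r$, and $\fM$ the bundle of forms of weight one on $\Sat$. Then $\fM^{\otimes k}$ is not very ample for $k<k_0$. It is very ample for all $k\geq k_0$, except possibly for finitely many $N$ (given $A$ and $r$). There are no exceptions if $r=2$ or $r\notin\MW(A)$.
\end{itemize}}

The theorem leaves undecided whether $r$ itself is a generator weight when $r\in\MW(A)$. Here both possibilities occur, even for one and the same pair $(A,N)$. If $2g-2+d>0$ and $r$ is large, the generator weights are exactly $1,2,\ldots,r$. See 8.3 and 8.4.

(0.4) The paper is organized as follows. Section 1 collects preliminaries. In Section 2 we attach weights to the lines in $L$ in such a way that the shortest vectors of any norm are orthogonal. The sets of shortest vectors index an orthonormal basis of $\Mod_k$ consisting of Poincar\'e series (Section 3). This reduces our problem to series $[\bx]$ attached to linearly independent tuples $\bx$. What matters is whether these can be expressed through {\em split} tuples, those adapted to a direct decomposition of the lattice. Section 4 shows that they can if $n\notin\MW(A)$, which gives (i). Section 5 shows that they cannot if $n\in\MW(A)$. In Section 6 we construct a leading term map at a boundary component of codimension $n$. It sends products of forms of weight $<n$ to split series, which gives (ii). Parts (iii) and (iv) are proved in Section 7, and Section 8 discusses the weight $r$.

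(0.5) For $A=\F[T]$, the equality $\Eis=\Mod$ was proved by Pink and Schieder \cite{PS} if $\deg N=1$. For $r=2$, Cornelissen \cite{Co} showed that the weights $1$ and $2$ suffice; see \cite{IV}, Section 8, for this and a further special case. For $N=T^m$, Pink \cite{Pi2} described the cusp forms through Eisenstein series and suggested that $\Eis=\Mod$ might follow. As in his work, we make use of free modules over group rings of $p$-groups.

Section 2 is modelled on Voronoi's reduction theory and the well-rounded retract \cite{As}. The question of split tuples is a relative of the question whether Steinberg modules are generated by integral apartments \cite{AR}, \cite{CFP}. Residues of cusp forms go back to Teitelbaum \cite{Te}. In the case $(g,d)=(0,2)$ we use the orthogonality of Lie elements and shuffles \cite{Re}, together with a pair of bases that is familiar from the double Steinberg module \cite{CRR}.

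{\bf Notation.}

$K$ = quotient field of $A$, of characteristic $p$, with completion $K_\infty\supset\F_\infty=\F_{q^d}$;\\
$\C$ = completed algebraic closure of $K_\infty$, with $|a|=\#(A/a)$ for $0\neq a\in A$;\\
$|N|=\#(A/N)$, $h=\#{\rm Pic}(A)$, $\N=\{1,2,3,\ldots\}$;\\
$V=K\otimes L$, on which $\GL(L)$ acts from the right;\\
$L_U=L\cap U$ and $U_\infty=K_\infty\otimes U$ for a subspace $U$ of $V$.

Note that $L_U$ is a direct summand of $L$. Hence the stabilizer $\Ga_U$ of $U$ in $\Ga$ maps onto $\Ga_{L_U}(N)$. The latter group is trivial if $\dim U=1$. In Sections 1--3 we allow $r=1$.

\sect{1. Modular forms and lattice sums.}

(1.1) For a subspace $U\neq0$ of $V$, let $\Psi_U$ be the space of injective $K_\infty$-linear maps $\om:U_\infty\to\C$, and $\Psi=\Psi_V$. The group $\GL(L)$ acts by $(\ga\om)(x)=\om(x\ga)$. The disjoint union $\overline\Psi$ of the $\Psi_U$ carries the strong topology. In it, $\om_j\in\Psi_{U'}$ tends to $\om\in\Psi_U$ (where $U\subset U'$) if $\om_j\to\om$ on $U$ and $|\om_j(y)|\to\infty$ uniformly for $y\in L_{U'}\setminus U$.

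A {\em modular form} of weight $k$ is a $\Ga$-invariant holomorphic function $f$ on $\Psi$ with $f(c\om)=c^{-k}f(\om)$ that extends continuously to $\overline\Psi$. The {\em cusp forms}, which vanish on $\overline\Psi\setminus\Psi$, form the subspace $S_k(L,N)$ of $\Mod_k$. We use the following known facts (\cite{VII}, Sections 2, 4, 5; see also \cite{BBP}, \cite{Ha}, \cite{Pi1}).

(1.1.1) The quotient $\Ga\backslash\overline\Psi/\C^*$ is the set of points of a normal projective variety $\Sat$. It carries an ample line bundle $\fM$ with $\Mod_k=H^0(\Sat,\fM^{\otimes k})$.

(1.1.2) The restriction of a modular form to $\Psi_U$ is a modular form for $\Ga_{L_U}(N)$.

(1.2) For a basis $\bx=(x_1,\ldots,x_n)$ of $U$, let $\ind(\bx)=[L_U:\sum Ax_i]\in q^{\Z}$ be the generalized index. In particular, $\ind(x)$ is defined for each vector $x\neq0$. A change of basis multiplies $\ind$ by $|\det|$, and this rule extends $\ind$ to bases of $V_\infty$.

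Let $\nu$ be an ultrametric norm on $V_\infty$. Each orthogonal family extends to an orthogonal basis, and there is a number $\vol(\nu)$ such that Hadamard's inequality
$$\nu(x_1)\cdots\nu(x_r)\geq\ind(\bx)\vol(\nu)\leqno(1.2.1)$$
holds for all bases $\bx$, with equality exactly for the orthogonal ones. Each $\om\in\Psi$ defines the norm $y\mapsto|\om(y)|$, whose volume we write $\vol(\om)$. We recall two standard facts from the geometry of numbers.

(1.2.2) (Minkowski) If $\nu\geq c>0$ on $L\setminus\{0\}$, then $\vol(\nu)$ is bounded below by a positive constant depending only on $c$ and $L$.

(1.2.3) (Mahler) For $c,c'>0$, the $\om$ with $|\om|\geq c$ on $L\setminus\{0\}$ and $\vol(\om)\leq c'$ lie in the $\Ga$-translates of one affinoid of $\Psi$.

On an affinoid, the norms $|\om|$ have orthogonal bases from a finite list. So $\vol$ is there the minimum of finitely many absolute values of invertible functions, and attains its maximum.

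(1.3) For a tuple $\by=(y_1,\ldots,y_k)$ of non-zero vectors of $V$, let $\by^{-1}$ be the function $\om\mapsto\prod\om(y_i)^{-1}$. If $Y$ is a $\Ga$-stable set of such $k$-tuples, with all entries in some lattice, we put
$$[Y]=\sum_{\by\in Y}\by^{-1},\qquad\text{and}\qquad[\by]=[\by\Ga].$$
The series converges uniformly on affinoids. By the definition of the strong topology it extends continuously to $\overline\Psi$, its restriction to $\Psi_U$ being the subsum over $Y\cap U^k$. Thus $[Y]\in\Mod_k$, and $[Y][Y']=[Y\times Y']$.

Suppose that $\by$ spans $U$, and let $[\by]_{L_U}\in S_k(L_U,N)$ be the series formed for the lattice $L_U$. Then
$$[\by]_{L_U}=\sum_{\ga\in\Ga_{L_U}(N)}(\by\ga)^{-1},\qquad[\by](\om)=\sum_{\ga\in\Ga_U\backslash\Ga}[\by]_{L_U}\bigl((\ga\om)|_U\bigr).\leqno(1.3.1)$$
So for tuples with the same span $U$, linear relations between the $\by^{-1}$, or between the $[\by]_{L_U}$, pass to the $[\by]$.

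For a basis $\bx$ of $U$, let $Y(\bx)$ be the set of all $\bx\beta$, where $\beta:L_U\to L$ is $A$-linear and congruent to the inclusion modulo $NL$.

{\bf 1.4 Lemma.} {\it Each $\by\in Y(\bx)$ is linearly independent, and either $\by\in\bx\Ga$ or $\ind(\by)\geq q\ind(\bx)$.}

\begin{proof}
The map $\beta$ is injective modulo a prime divisor of $N$, hence injective, and $\ind(\bx\beta)=\ind(\bx)[L_{U\beta}:L_U\beta]$. Suppose the last index is $1$. If $U=V$, then $\beta\in\Ga$. Otherwise write $L=L_U\oplus L''$. By Steinitz's theorem, $L''$ is isomorphic with a complement of $L_U\beta$. So $\beta$ extends to some $\ga\in\GL(L)$, and we may adjust $\ga$ on $L''$ to get $\det\ga=1$. Modulo $N$, $\ga$ fixes $L_U$ pointwise. As $\SL(L'')\to\SL(L''/NL'')$ is onto, $\ga$ is congruent to some $\delta\in\SL(L)$ that fixes $U$ pointwise. Then $\delta^{-1}\ga\in\Ga$ extends $\beta$.
\end{proof}

\sect{2. Minimal vectors.}

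(2.1) Let $\MX\subset L\setminus\{0\}$ be a $\Ga$-stable set that meets each line of $V$ exactly once. It consists of finitely many orbits. Let $x\mapsto c_x\in\C^*$ be a $\Ga$-invariant function on $\MX$ with
$$|c_x|=q^{\epsilon(x)}/\ind(x),\qquad 0\leq\epsilon(x)<1.$$
We put $u_x(\om)=(c_x\om(x))^{-1}$ and
$$D=\{\om\in\Psi\mid|u_x(\om)|\leq1\text{ for all }x\in\MX\},$$
$$\Min(\om)=\{x\in\MX\mid|u_x(\om)|=1\}.$$
Then
$$|\om(y)|>\ind(y)/q\qquad(\om\in D,\ 0\neq y\in V).\leqno(2.1.1)$$
The pair $(\MX,c)$ is a {\em gauge} for $(L,N)$ if $\epsilon$ is injective on $\Min(\om)$ for each $\om\in D$. In this case the elements of $\Min(\om)$ are pairwise inequivalent under $\Ga$. They are also orthogonal, since their lengths are pairwise incongruent modulo $q^{\Z}$.

{\bf 2.2 Lemma.} {\it If $\epsilon$ takes different values on different $\Ga$-orbits, then $(\MX,c)$ is a gauge. In particular, gauges exist.}

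\begin{proof}
Suppose that $x$ and $x\ga\neq x$ lie in $\Min(\om)$. Write $L_{Kx}=\mathfrak a^{-1}x$. Then $y=x\ga-x$ lies in $N\mathfrak aL$, so $\ind(y)\geq|N|\ind(x)\geq q\ind(x)$. But $|\om(y)|\leq|\om(x)|\leq\ind(x)$, contrary to (2.1.1).
\end{proof}

(2.3) Fix a gauge. It is also a gauge for $(L,N')$ whenever $0\neq N'\subset N$. A {\em face} is a non-empty subset of some $\Min(\om)$ with $\om\in D$. A {\em facet} is a face with $r$ elements. We regard faces as tuples, in any order. The stabilizer of a face in $\Ga$ fixes it pointwise, so $\Ga$ acts freely on the facets. For a facet $\sigma$, all points of the torus
$$T_\sigma=\{\om\mid|u_x(\om)|=1\text{ for }x\in\sigma\}$$
define the same norm $\nu_\sigma$. Hence $T_\sigma\subset D$, and $\Min(\om)=\sigma$ on $T_\sigma$.

Let $D_U\subset\Psi_U$ be defined by means of $\MX\cap U$. Each $\om'\in D_U$ extends to some $\om\in D$ with $\Min(\om)=\Min(\om')$. Indeed, choose a complement of $L_U$, and send a basis of its $K$-span to very large elements whose absolute values lie in new and distinct classes modulo $q^{\Z}$. It follows that our gauge restricts to a gauge for $(L_U,N)$, whose facets are the faces that span $U$. Moreover:

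(2.3.1) For each face $\tau$ there are points $\om\in D$ with $\Min(\om)=\tau$ at which the $u_x$, $x\in\tau$, take arbitrarily prescribed values of absolute value $1$.

(2.4) For a facet $\sigma$, let $\nu^0_\sigma\geq\nu_\sigma$ be the norm for which $\sigma$ is orthogonal and $\nu_\sigma^0(x)=\ind(x)$ for $x\in\sigma$. Its non-zero values lie in $q^\Z$, so (2.1.1) gives
$$\nu^0_\sigma(y)\geq\ind(y)\qquad(0\neq y\in V).\leqno(2.4.1)$$
By (1.2.1), $[L:\bigoplus_{x\in\sigma}L_{Kx}]=\vol(\nu_\sigma^0)^{-1}$, and this is bounded by (1.2.2). There are only finitely many sublattices of bounded index, and each has only finitely many decompositions into summands of rank one, up to automorphisms. We conclude:

(2.4.2) Up to $\GL(L)$ and rescaling of the vectors, all facets belong to a finite list that depends neither on $N$ nor on the gauge. In particular, $\Ga$ has finitely many orbits on faces.

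\sect{3. A basis of Poincar\'e series.}

We put $\|f\|=\sup_D|f|$.

{\bf 3.1 Lemma.} {\it Modular forms are bounded on $D$. If $f$ is a cusp form of positive weight and $\delta>0$, then $\vol$ is bounded on $\{\om\in D\mid|f(\om)|\geq\delta\}$.}

\begin{proof}
Let $a\in A$ be non-constant. The Eisenstein series $E_v=\sum_{y\in v+L}y^{-1}$, $0\neq v\in a^{-1}L/L$, are bounded on $D$ by (2.1.1). Hence so are the coefficients of the division polynomial $\phi_a(X)=aX\prod_v(1-E_vX)$ of the Drinfeld module attached to $\om(L)$. The coefficients of positive weight have no common zero on $\Sat$. So $\Mod$ is integral over the algebra they generate, which proves the first claim.

The leading coefficient $\Delta_a=a\prod E_v$ vanishes only on the boundary, and therefore divides a power of $f$ in $\Mod$. Thus $|f(\om)|\geq\delta$ bounds each $|E_v(\om)|$ from below. Each class $v$ then contains a vector of bounded length. These vectors span $V$, and (1.2.1) bounds $\vol(\om)$.
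\end{proof}

On $T_\sigma$, a form of weight $k$ has a Laurent expansion $f=\sum f_{\sigma,a}\prod_{x\in\sigma}u_x^{a_x}$, where $a\in\Z^\sigma$ and $\sum a_x=k$.

{\bf 3.2 Proposition.} {\it If $f\neq0$ is a cusp form of positive weight, then $|f_{\sigma,a}|=\|f\|$ for some facet $\sigma$ and some $a\in\N^\sigma$.}

\begin{proof}
(i) The intersection of $D$ with an affinoid is an affinoid. By 3.1 and (1.2.3), $|f|$ therefore attains the value $\|f\|$ on $D$, and among the points where it does there is one of maximal volume, say $\om_0$. Put $\sigma=\Min(\om_0)$. By discreteness, $\sup_{x\notin\sigma}|u_x(\om_0)|<1$.

(ii) We show that $\sigma$ is a facet. If not, extend it to an orthogonal basis $e_1,\ldots,e_r$ of $V_\infty$ with $e_r\notin\sigma$. Let $W=\sum_{i<r}K_\infty\om_0(e_i)$ and $\rho=|\om_0(e_r)|$. Let $\om_{(t)}$ agree with $\om_0$ on $e_1,\ldots,e_{r-1}$ and send $e_r$ to $t$. For $\eta>1$ in $q^\Q$,
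$$B=\{t\mid|t|\leq\eta\rho,\ {\rm dist}(t,W)\geq\rho/\eta\}$$
is a closed disc with finitely many open discs removed. For $t\in B$ we have $|\om_{(t)}(y)|\geq\eta^{-2}|\om_0(y)|$ for all $y$, and $\om_{(t)}=\om_0$ on $\sigma$. So $\om_{(t)}\in D$ if $\eta$ is close to $1$.

Consider the Mittag-Leffler expansion of $t\mapsto f(\om_{(t)})$ on $B$ (\cite{FP}, Section 2.2). All its terms have norm $\leq\|f\|$. On the subset $B^\circ$ where both defining inequalities are strict, the non-constant terms have absolute value $<\|f\|$. As $\om_0(e_r)\in B^\circ$, the constant term has absolute value $\|f\|$. Hence $|f(\om_{(t)})|=\|f\|$ throughout $B^\circ$. Taking $\rho<|t|<\eta\rho$ with $|t|\notin|W|$ increases the volume, a contradiction.

(iii) Now $\om_0\in T_\sigma\subset D$, so $|f_{\sigma,a}|=\|f\|$ for some $a$. Fix $x\in\sigma$, and multiply the radius $|\om(x)|$ of $T_\sigma$ by a factor $\eta>1$ close to $1$. The Laurent expansion remains valid on the new torus, which lies in $D$ and has larger volume. The maximum of $|f|$ on it is therefore less than $\|f\|$. So $|f_{\sigma,a}|\eta^{-a_x}<\|f\|$, that is, $a_x>0$.
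\end{proof}

For a face $\tau$ and $a\in\N^\tau$, define the Poincar\'e series
$$P_{\tau,a}=\sum_{\ga}\prod_{x\in\tau}u_{x\ga}^{a_x},$$
where $\ga$ runs through $\Ga$ modulo the stabilizer of $\tau$. It is a modular form by (1.3). If all $a_x=1$, we write $P_\tau$; this is a non-zero multiple of $[\tau]$.

{\bf 3.3 Theorem.} {\it Let $k\geq1$. The $P_{\tau,a}$, where $\tau$ runs through the faces modulo $\Ga$ and $\sum a_x=k$, form an orthonormal basis of $\Mod_k$. Those for which $\tau$ is a facet form a basis of $S_k(L,N)$.}

\begin{proof}
Let $\om\in D$. At most one translate $\tau\ga$ lies in $\Min(\om)$. Modulo elements of absolute value $<1$,
$$P_{\tau,a}(\om)\equiv\begin{cases}\prod_{x\in\tau}u_{x\ga}(\om)^{a_x}&\text{if }\tau\ga\subset\Min(\om),\\0&\text{if there is no such translate.}\end{cases}\leqno(3.3.1)$$
Take a linear combination $f$ whose largest coefficient has absolute value $1$, and a face $\tau$ of least cardinality that carries such a coefficient. At the points of (2.3.1), $f$ reduces to a non-zero polynomial in the $u_x$, $x\in\tau$. Hence $\|f\|=1$, and the system is orthonormal.

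By 3.2, $\dim S_k(L,N)$ is at most the number of pairs $(\sigma,a)$ with $\sigma$ a facet modulo $\Ga$. This gives the assertion about cusp forms, and likewise for each $L_U$.

If $\tau$ spans $U$, then $P_{\tau,a}$ restricts on $\Psi_U$ to the corresponding series for $L_U$. It vanishes on $\Psi_{U'}$ unless $U'$ contains a translate of $U$. Given $f\in\Mod_k$, we can therefore subtract Poincar\'e series so as to make $f$ vanish on the $\Psi_U$ with $\dim U=1,2,\ldots,r$ in turn.
\end{proof}

{\bf 3.4 Corollary.} {\it
\begin{itemize}
\item[(i)] We have $\|P_{\tau,a}-P_\tau\prod_{x\in\tau}P_x^{a_x-1}\|<1$. So these products also form a basis, and the $P_\tau$ generate $\Mod$. Further, $\Mod_{k+1}=\Mod_1\Mod_k$ for $k\geq r$.
\item[(ii)] The $P_x$ have no common zero on $\Sat$.
\item[(iii)] $\Mod_1$ is spanned by the Eisenstein series $[Y(x)]=\sum_{y\in x+N\mathfrak aL}y^{-1}$, where $x\in\MX$ and $L_{Kx}=\mathfrak a^{-1}x$.
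\end{itemize}}

\begin{proof}
The proof of 3.3 shows that each form attains its norm on $D$. So (i) follows from (3.3.1). Each $\om\in\Psi_U$ may be scaled so that $\om\in D_U$ and $\Min(\om)$ contains some $x$. Then $|P_x(\om)|=1$, which is (ii). Finally, 1.4 and (2.1.1) give $\|c_x^{-1}[Y(x)]-P_x\|<1$, and thus (iii).
\end{proof}

\sect{4. The weights that are not required.}

A basis $\by$ of $U$ is {\em split} if it is the union of two non-empty tuples $\by'$, $\by''$ whose spans $U'$, $U''$ satisfy $L_U=L_{U'}\oplus L_{U''}$.

{\bf 4.1 Lemma.} {\it Let $\tau$ be a face with $n\notin\MW(A)$ elements. Then $[\tau]=\sum b_i[\by_i]$ with split bases $\by_i$ of its span and $|b_i|=\ind(\by_i)/\ind(\tau)$.}

\begin{proof}
Here $\mathfrak X=\mathbb P^1$, $d\leq2$ and $n\geq2$. By (1.3.1) we may assume that $\tau$ is a facet. Let $\ME_j$ be the vector bundle that extends $L$ and has completed stalk $\{y\mid\nu_\tau^0(y)\leq q^j\}$ at $\infty$. It is a direct sum of line bundles. The line subbundle $\ML_y$ with generic fiber $Ky$ has degree
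$$\log_q\ind(y)+d\lfloor(j-\log_q\nu^0_\tau(y))/d\rfloor,$$
which is $\leq j$ by (2.4.1). For $x\in\tau$ it is the largest integer $\leq j$ congruent to $\log_q\ind(x)$ modulo $d$. The subsheaf $\bigoplus_{x\in\tau}\ML_x$ has colength $\ell=\log_q[L:\bigoplus L_{Kx}]$ in $\ME_j$.

If $d=1$, then $\ell=\deg\ME_0\leq0$, and $\tau$ itself is split.

Let $d=2$, so that $n$ is odd. For $j=0,1$, let $n_j$ be the number of $x\in\tau$ with $\log_q\ind(x)\equiv j\pmod 2$. Then $\deg\ME_j=nj-n_{1-j}+\ell\leq nj$. As $n_0\neq n_1$, the inequality is strict for some $j$. For this $j$ there is a projection $\pi$ of $\ME_j$ onto a line bundle of degree $<j$. The $\ML_x$ have degree $j$ or $j-1$, so $\pi$ is zero or an isomorphism on each of them.

Let $x_1,\ldots,x_m$ ($m\geq1$) be the elements of $\tau$ for which it is an isomorphism. The assertion is insensitive to rescaling vectors, so we may assume $\pi(x_1)=\cdots=\pi(x_m)$. The partial fraction identity
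$$\frac1{x_1\cdots x_m}=\sum_i\frac1{x_i\prod_{l\neq i}(x_l-x_i)}$$
writes $\tau^{-1}$ as $\sum\by_i^{-1}$. Here $\by_i$ consists of $x_i$ and a basis of $\ker\pi$, and has the same index as $\tau$. As $L=L_{Kx_i}\oplus L_{\ker\pi}$, it is split.
\end{proof}

{\bf 4.2 Lemma.} {\it Let $\bx$ be a basis of $U$. Then $[\bx]=\sum b_\sigma[\sigma]$, with faces $\sigma$ spanning $U$ and $|b_\sigma|\leq\ind(\sigma)/\ind(\bx)$.}

\begin{proof}
Again we may assume $U=V$. By 3.3, $[\bx]=\sum_\sigma b_\sigma\sigma^{-1}$, summed over all facets, with $\Ga$-invariant coefficients. Let $\mu=\max|b_\sigma|/\ind(\sigma)$, which we may suppose positive. Among the facets where $\mu$ is attained, choose $\sigma$ with $\vol(\nu_\sigma)$ minimal. Let $\om\in T_\sigma$.

The term for $\sigma$ has absolute value $\mu/\vol(\nu_\sigma)$ at $\om$. All other terms are smaller. If $|b_{\sigma'}|/\ind(\sigma')<\mu$, this follows from (1.2.1). If $|b_{\sigma'}|/\ind(\sigma')=\mu$ and $\sigma'\neq\sigma$, the term is smaller at $\om$ than on $T_{\sigma'}$, where its absolute value is $\mu/\vol(\nu_{\sigma'})\leq\mu/\vol(\nu_\sigma)$. Hence $\mu=\vol(\om)\,|[\bx](\om)|$, which is at most $1/\ind(\bx)$ by (1.2.1).
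\end{proof}

(4.3) {\it Proof of Theorem $0.3$\,{\rm(i)}.} By 3.4, $\Mod_n/\Mod_n^{<n}$ is spanned by the $[\tau]$ with $\#\tau=n$. In particular, it vanishes for $n>r$. Let $n\leq r$, $n\notin\MW(A)$. Write $\|\cdot\|'$ for the quotient norm, and put $\mu=\max_\tau\ind(\tau)\|[\tau]\|'$. By 4.2, $\ind(\bz)\|[\bz]\|'\leq\mu$ for all linearly independent $n$-tuples $\bz$.

If $\by=(\by',\by'')$ is split, then $\by'\Ga\times\by''\Ga\subset Y(\by)$. So by 1.4,
$$[\by'][\by'']=[\by]+\sum[\bz],\qquad\text{where }\ind(\bz)\geq q\ind(\by).$$
The sum converges pointwise, hence in the finite-dimensional space $\Mod_n$. The left hand side lies in $\Mod^{<n}$, so $\ind(\by)\|[\by]\|'\leq\mu/q$. Now 4.1 gives $\mu\leq\mu/q$, that is, $\mu=0$.\qed

\sect{5. Residues and split bases.}

In this section $\La$ is a lattice of rank $n\geq2$. We let $S^{\rm sp}(\La,N)$ be the subspace of $S_n(\La,N)$ spanned by the $[\by]_\La$, where $\by$ is a split basis of $K\La$.

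(5.1) A {\em frame} is a basis $e_1,\ldots,e_n$ of $K_\infty\otimes\La$ together with radii $\rho_i\in q^\Q$ that are pairwise incongruent modulo $|K_\infty^*|$. It defines coordinates $z_i=\om(e_i)$ and a torus $T=\{|z_i|=\rho_i\}$, all of whose points yield the same norm $\nu$. Facets are examples. For a holomorphic function $F$ on $T$, let $\res_TF$ be the coefficient of $(z_1\cdots z_n)^{-1}$ in its Laurent series. Then $|\res_TF|\leq\rho_1\cdots\rho_n\sup_T|F|$. We note three further properties.

(5.1.1) Let $\ell_1,\ldots,\ell_m$ be affine-linear functions, each with one strictly dominant term on $T$, and let $\psi$ be a polynomial. Then $\res_T(\psi/\prod\ell_i)=0$ unless each variable $z_j$ is dominant in some $\ell_i$. Indeed, only the dominant variable can have a negative exponent in the expansion of $1/\ell_i$.

(5.1.2) For a basis $\by$ of $K\La$, we have $\res_T\by^{-1}\neq0$ if and only if its entries have different dominant variables. In this case $\by$ is orthogonal for $\nu$. The Laurent series of $\by^{-1}$ depends on the radii only through these dominant variables.

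(5.1.3) The residue is invariant under translations $z\mapsto z+t$ with $|t_i|<\rho_i$, as the binomial series shows.

{\bf 5.2 Proposition.} {\it Let $2\leq n\in\MW(A)$. There are a lattice $\La$ of rank $n$ and a finite linear combination $\varphi$ of functionals $\res_T$ such that $\varphi(\by^{-1})=0$ for all split bases $\by$, but $\varphi(\bx^{-1})\neq0$ for some basis $\bx$ of $K\La$.}

\begin{proof}
In each case $\La$ will be the module of sections away from $\infty$ of a vector bundle $\ME$. The $e_i$ will be a basis of its completed stalk at $\infty$, with distinct radii in $(q^{-1},1]$. Suppose that $\by$ is split and $\res_T\by^{-1}\neq0$. The corresponding projector preserves $\La$ and, by (5.1.2), all balls of $\nu$. We thus obtain

$(*)$ an idempotent $\pi\neq0,1$ of ${\rm End}(\ME)$ that preserves the flag in the fiber at $\infty$ spanned by the $e_i$ in the order of increasing radius.

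If there is no such idempotent, we take $\varphi=\res_T$, and for $\bx$ a $K$-rational approximation of $(e_i)$. This happens in the first two of the following cases.

\fbox{$g\geq1$} Following Atiyah \cite{At}, put $\ME_1=\MO$ and let $\ME_{i+1}$ be a non-split extension $0\to\ME_i\to\ME_{i+1}\to\MO\to0$. It exists because $H^1(\ME_i)$ maps onto $H^1(\MO)\neq0$. Then $h^0(\ME_i)=1$ for all $i$. Each non-zero quotient of an iterated extension of $\MO$ has a non-zero section. Hence $\ME=\ME_n$ is indecomposable.

\fbox{$g=0$, $d\geq3$} Write $\F_\infty=\F(\theta)$, and let $\theta,\theta',\theta''$ be three different conjugates. Let $\ME=H\otimes\MO$, where $H$ is the space of polynomials of degree $<n$ in $\F[X]$. Take the basis $(X-\theta)^i$, $0\leq i<n$, with decreasing radii. An element $\pi\in{\rm End}(\ME)={\rm End}_\F(H)$ as in $(*)$ preserves the filtration by the order of vanishing at $\theta$, and so also those at $\theta'$ and $\theta''$. By the first two, it is diagonal in the basis $(X-\theta)^i(X-\theta')^{n-1-i}$. It preserves the kernel of evaluation at $\theta''$, where none of these basis vectors vanishes. So $\pi$ is a scalar, which is impossible.

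\fbox{$g=0$, $d=2$, $n=2m$} Let $\ME=H\otimes\MO$ with $H=\F^n$. Choose a basis $e_1^\pm,\ldots,e_m^\pm$ of $H\otimes\F_\infty$ such that conjugation over $\F$ exchanges $e_i^+$ and $e_i^-$. Let $H^\pm$ be the span of the $e_i^\pm$. For each permutation $w$ of $\{1,\ldots,m\}$ define a torus $T_w$ by the radii
$$\rho(e_i^+)=q^{-w(i)/(n+1)},\qquad\rho(e_i^-)=q^{-1+w(i)/(n+1)}.$$
Let $\lambda_w$ be the coefficient of the word $X_{w^{-1}(1)}\cdots X_{w^{-1}(m)}$ in the commutator $[\cdots[X_1,X_2],\ldots,X_m]$ of non-commuting variables. Put $\varphi=\sum\lambda_w\res_{T_w}$.

Suppose that $\by=(\by',\by'')$ is split and has a non-zero residue on some $T_w$. The idempotent $\pi$ preserves $H^-$, and by conjugation also $H^+$. On $H^+$ it preserves two opposite coordinate flags, one of them the conjugate of the flag on $H^-$. So $\pi$ is diagonal. This means that, for some proper non-empty $I\subset\{1,\ldots,m\}$, the vectors of $\by'$ involve only the $e_i^\pm$ with $i\in I$, and those of $\by''$ only the others.

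By (5.1.2), the function $w\mapsto\res_{T_w}\by^{-1}$ then depends only on the two orderings that $w$ induces on $I$ and on its complement. The sum of the $\lambda_w$ over all $w$ that induce two given orderings is zero, since the commutator vanishes once the $X_i$ with $i\in I$ commute with the remaining variables. Hence $\varphi(\by^{-1})=0$.

Finally, let $\bx$ approximate the vectors $e_i^+$ and $e_1^-+\cdots+e_i^-$ ($1\leq i\leq m$). Its dominant variables on $T_w$ are distinct only for $w={\rm id}$. As $\lambda_{\rm id}=1$, we get $\varphi(\bx^{-1})\neq0$.
\end{proof}

{\bf 5.3 Corollary.} {\it For $\La$ as in $5.2$ and every level $N$, we have $S^{\rm sp}(\La,N)\neq S_n(\La,N)$.}

\begin{proof}
By (1.2.1), only finitely many translates $\bx\ga$ are orthogonal for one of the norms that occur in $\varphi$. If $j$ is large, none of these $\ga\neq1$ lies in $\Ga_\La(N^j)$. At level $N^j$, therefore, $\varphi([\bx]_\La)=\varphi(\bx^{-1})\neq0$, while $\varphi$ kills $S^{\rm sp}(\La,N^j)$. So the claim holds for $N^j$.

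Now $G=\Ga_\La(N)/\Ga_\La(N^j)$ is a finite $p$-group. Apply 3.3 at both levels, with one gauge for $(\La,N)$. Then $G$ permutes the basis $[\sigma]$ of $S=S_n(\La,N^j)$ freely, and the trace identifies $S/I_GS$ with $S_n(\La,N)$. Here $I_G$ is the augmentation ideal of $\C[G]$, which is nilpotent. The trace maps the submodule $S^{\rm sp}(\La,N^j)$ onto $S^{\rm sp}(\La,N)$. By Nakayama's lemma, equality at level $N$ would imply equality at level $N^j$.
\end{proof}

\sect{6. The leading term at a boundary component.}

(6.1) Let $2\leq n<r$ and $L=L_U\oplus\La$, where $\La$ has rank $n$. Write $\bar y$ for the component in $K\La$ of $y\in V$. Fix $\om'\in\Psi_U$. We regard $\MT=\Hom(\La,NL_U)$ as the subgroup of $\Ga$ formed by the maps $y\mapsto y+t(\bar y)$.

For $Y$ as in (1.3), let $Y^*$ be the set of $\by\in Y$ that have exactly $n$ entries outside $U$, and for which the images of these entries form a basis $\bar\by$ of $K\La$. Let $\kappa(\by)$ be the product of the $\om'(y_i)^{-1}$ over the entries in $U$. We put
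$$\Phi[Y]=\sum_{\by\in Y^*/\MT}\kappa(\by)\,\bar\by^{-1}.\leqno(6.1.1)$$
For given $\bar\by$ and given entries in $U$ there are only finitely many $\MT$-orbits, so the series converges. Grouping the terms into orbits under $\Ga_\La(N)$ shows that $\Phi[Y]\in S_n(\La,N)$.

{\bf 6.2 Proposition.} {\it The rule $(6.1.1)$ yields a well-defined linear map $\Phi:\Mod_k\to S_n(\La,N)$.}

\begin{proof}
The $[Y]$ span $\Mod_k$, and by 3.2 an element of $S_n(\La,N)$ is determined by its residues. It therefore suffices to express $\res_T\Phi[Y]$, for each frame of $\La$, linearly through the function $[Y]$.

(i) Restrict all functions to the $\om$ with $\om|_U=\om'$, and use the coordinates $z_i=\om(e_i)$. Put $W=\om'(U_\infty)$. Then $\MT$ acts by translations, through a discrete cocompact subgroup of $W^n$, with which we identify it. Let $R\in q^\Q$ be large, with $R\rho_i\notin|W|$ for all $i$, and put
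$$T_R=\{|z_i|=R\rho_i\},\qquad B_R=\{|z_i|<R\rho_i\},\qquad\MT_R=\MT\cap B_R.$$
Then $T_R\subset\Psi$, each $\om(y)$ has a strictly dominant term on $T_R$, and $W^n\subset\MT+B_R$. The finite group $\MT_R$ acts freely on affine space, so there is a polynomial $\psi_R$ with $\sum_{t\in\MT_R}\psi_R(z+t)=1$. We claim that
$$\res_T\Phi[Y]=\lim_{R\to\infty}\res_{T_R}(\psi_R\,[Y]).\leqno(6.2.1)$$

(ii) The series $[Y]$ converges uniformly on $T_R$, so we may compute term by term. If the $\bar y_i$ do not span $K\La$, then $\by$ contributes zero, by (5.1.1). On the remaining tuples $\MT_R$ acts freely. By (5.1.3) and the choice of $\psi_R$, the orbit of $\by$ contributes $\res_{T_R}\by^{-1}$.

(iii) If more than $n$ entries lie outside $U$, then $|\by^{-1}|=O(R^{-n-1})$ on $T_R$, uniformly in $\by$. The total contribution of these tuples is $O(R^{-1})$.

(iv) There remain the $\by\in Y^*$. For them $\by^{-1}(z)=\kappa(\by)\bar\by^{-1}(z+v)$, where $v\in W^n$ corresponds to the linear map $K_\infty\otimes\La\to W$ with $v(\bar y)=\om'(y-\bar y)$ for the $n$ entries $y\notin U$. If $v\in B_R$, the residue equals $\kappa(\by)\res_T\bar\by^{-1}$, by (5.1.2) and (5.1.3). Conversely, suppose that the residue is not zero. By (5.1.1), $\bar\by$ is then orthogonal, and $|v(\bar y)|<R\nu(\bar y)$ for each of its entries. This forces $v\in B_R$.

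As $\MT$ acts on $v$ by translation, each $\MT$-orbit in $Y^*$ contains exactly one $\MT_R$-orbit with $v\in B_R$. This proves (6.2.1).
\end{proof}

{\bf 6.3 Theorem.} {\it For $k\geq n$, the map $\Phi:\Mod_k\to S_n(\La,N)$ is surjective, and it sends $\Mod_k^{<n}$ into $S^{\rm sp}(\La,N)$.}

\begin{proof}
Let $\bx$ be a basis of $K\La$. An element of $Y(\bx)$ is given by a pair $(\beta',\bar\beta)$ with $\beta'\in\MT$ and $\bar\beta\in1+N\,{\rm End}(\La)$. For fixed $\bar\beta$ there are $[\La:\La\bar\beta]^{r-n}$ orbits under $\MT$. Since $r>n$, this number vanishes in $\C$ unless $\bar\beta\in\Ga_\La(N)$. Choose $x\in\MX$ with $P_x(\om')\neq0$, as we may by 3.4\,(ii). The tuples in $Y(\bx)$ already have $n$ entries outside $U$, so
$$\Phi\bigl(P_x^{k-n}[Y(\bx)]\bigr)=P_x(\om')^{k-n}[\bx]_\La.$$
By 3.3, $\Phi$ is surjective.

The space $\Mod_k^{<n}$ is spanned by series $[Y]$ with $Y=Y_1\times\cdots\times Y_m$, where each $Y_j$ consists of tuples of length $<n$. The group $\MT^m$ acts on $Y^*$ factor by factor, and preserves $\kappa(\by)$ and $\bar\by$. Given $\by\in Y^*$, let $\La_j$ be the intersection of $\La$ with the span of the image of its $j$-th part. The $\MT^m$-orbit of $\by$ is a torsor under $\Hom(\bigoplus\La_j,NL_U)$. It therefore consists of $[\La:\bigoplus\La_j]^{r-n}$ orbits under $\MT$, and contributes to (6.1.1) only if $\La=\bigoplus\La_j$. Each $\La_j$ has rank $<n$, so $\bar\by$ is then split. Grouping these terms into orbits under $\Ga_\La(N)$ gives $\Phi[Y]\in S^{\rm sp}(\La,N)$.
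\end{proof}

(6.4) {\it Proof of Theorem $0.3$\,{\rm(ii)}.} The case $n=1$ is trivial. For $n\geq2$, take $\La$ as in 5.2. As $n<r$, it is isomorphic with a direct summand of $L$, by Steinitz's theorem. By 6.3, $\Mod_k/\Mod_k^{<n}$ maps onto $S_n(\La,N)/S^{\rm sp}(\La,N)$, which is non-zero by 5.3.\qed

\sect{7. The projective embedding.}

{\bf 7.1 Lemma.} {\it Write $N^h=(a)$. The ring $\Eis$ contains the coefficients of all $\phi_b$ $(b\in A)$ and the Eisenstein series of level $N$ of all weights. Further, $\Eis[\Delta_a^{-1}]=\Mod[\Delta_a^{-1}]$, and $\Sat\to\overline M$ is finite and birational.}

\begin{proof}
Up to the factor $a$, $\phi_a$ is the composite of the isogenies attached to the inclusions $N^{-j}L\subset N^{-j-1}L$, $0\leq j<h$. Each of them has the form $X\prod(1-E_vX)$, with $\Ga$-invariant Eisenstein series $E_v$ of weight one. So the coefficients of $\phi_a$ lie in $\Eis$, and these $E_v$ divide $\Delta_a$ in $\Eis$. The coefficients of the exponential function of $\om(L)$, and hence those of each $\phi_b$, are polynomials in the coefficients of $\phi_a$. The assertion about Eisenstein series follows by means of Goss polynomials, as in \cite{IV}, 5.2.

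The space $\Ga\backslash\Psi$ is a component of the smooth affine scheme of Drinfeld modules on $\mathbb G_a$ with a structure of level $N$. Its coordinate ring $\Mod[\Delta_a^{-1}]$ is therefore generated by the coefficients of the $\phi_b$, by $\Delta_a^{-1}$, and by the $N$-division points $E_v^{-1}$. All of these lie in $\Eis[\Delta_a^{-1}]$. Finiteness follows from 3.4\,(ii).
\end{proof}

(7.2) {\it Proof of Theorem $0.3$\,{\rm(iii)}.} By 7.1, $\overline M$ is normal if and only if $\Sat\to\overline M$ is an isomorphism, that is, if and only if $\fM$ is very ample. For $A=\F[T]$ this holds by (i). Let $A\neq\F[T]$ and $r\geq3$. Then $2\in\MW(A)$, so $\Eis_k\neq\Mod_k$ for all $k\geq2$, by (ii). But very ampleness would give equality for large $k$.

Let $r=2$. By 7.1, the map is an isomorphism away from the cusps. The form $P_x$ is non-zero at the cusp of $Kx$ and at no other cusp, so the cusps are separated. At the cusp of a line $U$, write $L=L_U\oplus L_{Ky}$. Let $e$ be the exponential function of the rank-one lattice $\{\om(t(y))\mid t\in\Hom(L_{Ky},NL_U)\}$. With $\om|_U$ fixed, $1/e(\om(y))$ is the usual uniformizer, and
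$$[Y(y)]=\sum_{b\in1+N}1/e(b\,\om(y)).$$
The term for $b$ has order $|b|$, and $b=1$ is the only constant in $1+N$. So $[Y(y)]$ has a simple zero at this cusp. Hence $\fM$ is very ample.\qed

{\bf 7.3 Remark.} The negative part of (iii) does not depend on our choice of Eisenstein ring. By 7.1, a compactification defined by any subring generated by Eisenstein series of level $N$, as in \cite{VII}, is dominated by $\overline M$. So it cannot equal $\Sat$ if $r\geq3$ and $A\neq\F[T]$.

{\bf 7.4 Proposition.} {\it If $|N|$ is sufficiently large in terms of $A$ and $r$, then $\Mod_k^{<r}=\Mod_k$ for all $k>r(r-1)$.}

\begin{proof}
There are finitely many classes of lattices of rank $r$, so we may fix $L$. Let $\|\cdot\|_0$ be the supremum norm on
$$D_0=\{\om\in\Psi\mid|\om(y)|\geq\ind(y)/q\text{ for all }0\neq y\in V\}.$$
This set contains $D$, is stable under $\GL(L)$, and does not depend on $N$.

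(i) Fix a tuple $\by=(\by_1,\ldots,\by_m)$ such that $(\by_1,\by_2)$ is a split basis of $V$, with these two parts. We claim that
$$\bigl\|[\by_1]\cdots[\by_m]-[\by]\bigr\|_0\longrightarrow0\quad\text{as }|N|\to\infty.\leqno(7.4.1)$$
Let $\delta>0$, and let $\bz=(\by_1\ga_1,\ldots,\by_m\ga_m)$ satisfy $|\bz^{-1}(\om)|\geq\delta$ for some $\om\in D_0$. The lengths of its entries are then bounded in terms of $\delta$ and $\by$. By (1.2.1) and (1.2.2), so are its $r\times r$ minors. These are congruent to the minors of $\by$ modulo $N$ times a fixed fractional ideal. So they are equal to them if $|N|$ is large. By Cramer's rule, $\bz=\by\beta$ with $\beta\in\SL(V)$. On the two summands of $L$, $\beta$ agrees with $\ga_1$ and $\ga_2$, respectively. Hence $\beta\in\Ga$, which proves (7.4.1).

(ii) Let $k=r(r-1)+1$. Let $\bx^a$ be the $k$-tuple obtained from a basis $x_1,\ldots,x_r$ by repeating $x_i$ exactly $a_i\geq1$ times. Some $a_i$ is at least $r$, say $a_1$. Write $L=L_{Kx_1}\oplus L_H$, and $x_i=x_i'+\alpha_ix_1$ with $x_i'\in H$ for $i\geq2$. Then
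$$\frac1{x_1x_i}=\frac1{x_i'}\Bigl(\frac1{x_1}-\frac{\alpha_i}{x_i}\Bigr).$$
Using this once for each $i\geq2$, we write $(\bx^a)^{-1}$ as $(x_1x_2'\cdots x_r')^{-1}$ times a polynomial in the $1/x_i$. By (1.3.1) and (7.4.1), the $\|\cdot\|_0$-distance of $[\bx^a]$ from $\Mod_k^{<r}$ tends to zero.

(iii) This distance, multiplied by $\prod\ind(x_i)^{a_i}$, is unchanged under $\GL(L)$ and under rescaling of the $x_i$. Now $|c_x|^{-1}\leq\ind(x)$. So (2.4.2) shows that, for large $|N|$, each $P_{\sigma,a}$ with $\sigma$ a facet has $\|\cdot\|$-distance $<1$ from $\Mod_k^{<r}$. The other $P_{\tau,a}$ have this property by 3.4\,(i). As the basis is orthonormal, $\Mod_k^{<r}=\Mod_k$. Larger weights follow from 3.4\,(i).
\end{proof}

(7.5) {\it Proof of Theorem $0.3$\,{\rm(iv)}.} If $\fM^{\otimes k}$ is very ample, then $\Mod_k$ generates $\Mod_{jk}$ for large $j$. By (ii), this requires $k\geq k_0$.

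Conversely, $\Mod^{<r}$ is generated in weights $\leq k_0$, by (i). It equals $\Mod$ if $r\notin\MW(A)$, and by 7.4 it has finite codimension for all but finitely many $N$. In these cases the coordinate ring of the affine chart $P_x\neq0$ is generated by the functions $f/P_x^{j}=fP_x^{k-j}/P_x^k$, where $f\in\Mod_j$ and $j\leq k_0\leq k$. The charts cover $\Sat$, so $\fM^{\otimes k}$ is very ample. The case $r=2$ is contained in (7.2).\qed

\sect{8. Examples and concluding remarks.}

To discuss the weight $r$, we count faces. Let $f_s$ be the number of $\Ga$-orbits of faces with $s$ elements, and let $b_{r,s}$ be the number of $s$-tuples that are part of a basis of $(A/N)^r$. With the numerator $Q$ of the zeta function of $\mathfrak X$, put
$$Z_s=\prod_{i=1}^{s-1}\bigl(-\zeta_A(-i)\bigr)=\prod_{i=1}^{s-1}\frac{Q(q^i)(q^{id}-1)}{(q^i-1)(q^{i+1}-1)}.$$

{\bf 8.1 Proposition.} {\it For $k\geq1$ we have $\dim\Mod_k=\sum_{s=1}^rf_s\binom{k-1}{s-1}$, where}
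$$f_r=\#\SL(r,A/N)\,Z_r,\qquad f_s=\frac h{q-1}\,b_{r,s}Z_s\quad(s<r).$$

\begin{proof}
The first formula is Theorem 3.3. It shows that $f_r$ is the degree of $\fM$, which we compute by induction on $r$, the case $r=1$ being trivial.

The group $\GL(L)$ has $h$ boundary divisors, indexed by the ideal classes $C$. By the theorem in the introduction of \cite{VII}, the form $\Delta_a$ of weight $|a|^r-1$ vanishes along them to the orders $(1-|a|^r)\zeta_C(1-r)$. Here $\zeta_C$ is the partial zeta function, and the order refers to the parameter $t^{q-1}$, with $t$ the reciprocal of the exponential function of the translation lattice. Above each of these divisors lie $b_{r,1}/(q-1)$ divisors of $\Sat$. They are birational with modular varieties of rank $r-1$ and level $N$, and the analogous parameter of level $N$ is a uniformizer along them (\cite{BBP}, Section 9). So $t$ has order $|N|^{r-1}$ there. Intersecting the divisor of $\Delta_a$ with $\fM^{r-2}$, we find that the degree in rank $r$ is $-\zeta_A(1-r)\,b_{r,1}|N|^{r-1}$ times the degree in rank $r-1$. This gives $f_r$.

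For $s<r$, the group $\Ga$ has $h\,b_{r,s}/\bigl((q-1)\#\SL(s,A/N)\bigr)$ orbits on subspaces of dimension $s$. Each of them accounts for $\#\SL(s,A/N)Z_s$ orbits of faces.
\end{proof}

{\bf 8.2 Remark.} For $A=\F[T]$ and $r=2$, this is formula (8.4.5) of \cite{IV}. The term $f_r\binom{k-1}{r-1}=\dim S_k(L,N)$ has the shape anticipated in the introduction of \cite{Pi2}.

{\bf 8.3 Corollary.} {\it The generator weights are exactly $1,2,\ldots,r$ in each of the following cases:
\begin{itemize}
\item[(i)] $\chi=2g-2+d>0$, and $r$ is large in terms of $A$ and $N$;
\item[(ii)] $g=0$, $|N|=q$, and $d$ is large in terms of $q$ and $r$.
\end{itemize}
In particular, the bound $r$ in Theorem $0.3$\,{\rm(i)} is attained for every $r$.}

\begin{proof}
By 0.3, it suffices to show that $\Sigma=\sum_{0<a<r}\dim\Mod_a\dim\Mod_{r-a}$ is less than $f_r$.

In case (i), all implied constants depend only on $A$ and $N$. We have $Z_s\asymp q^{(g-1)s+\chi s(s-1)/2}$ and $f_r\gg|N|^{r^2}Z_r$. For $a<r$,
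$$\dim\Mod_a\ll Z_a|N|^r(1+|N|^r)^{a-1}\ll Z_a|N|^{ra}.$$
Hence $\Sigma/f_r\ll\sum_aq^{-\chi a(r-a)}$, which tends to zero as $r\to\infty$.

In case (ii), the constants depend only on $q$ and $r$. Here $h=d$ and $Z_s\asymp q^{ds(s-1)/2}$, so $\Sigma/f_r\ll d^2q^{-d(r-1)}$.
\end{proof}

{\bf 8.4 Example.} Let $A=\F_2[x,y]/(y^2+y+x^3+x)$ and $N=(x,y)$. Then $h=5$ and $Q(X)=1+2X+2X^2$. For $r=2$ we find $f_1=15$ and $f_2=26$. So $\Sat$ is a curve of genus $12$, and $\deg\fM=26\geq2\cdot12+1$. A line bundle of such a degree is normally generated \cite{Mu}. Hence $\Eis=\Mod$, and $r=2$ is not a generator weight. For the same $A$ and $N$, $\overline M$ is not normal in any rank $r\geq3$, and $r$ is a generator weight for all large $r$.

(8.5) Two questions remain, both for $r\in\MW(A)$ only. We have no general criterion for $r$ to be a generator weight. We also do not know whether the finitely many exceptional levels allowed in Theorem 0.3\,(iv) actually occur. At such a level, $\fM^{\otimes k}$ is still very ample for $k\geq r$, by 3.4 and the argument of (7.5).

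\end{document}
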